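# The peak of the classical eigenfunction and its quantum resolution for any number of particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The intersection of two energy shells is the classical analogue of the intensities of the eigenfunctions of a Hamiltonian $H$ in the basis of another Hamiltonian $H_0$. It has a peak where the two energies coincide. We determine this peak, classically and quantum mechanically, in any dimension $d$, when the difference of the potentials has a nondegenerate zero of order $k$. For $d<k$ the quantum peak has width of order $\hbar^{k/(k+1)}$, height of order $\hbar^{(d-k)/(k+1)}$ and an explicit profile. For $d=k$ its height is at most logarithmic, with an explicit coefficient. For $d>k$ there is no divergence. In particular, for generic coupled quartic oscillators the divergence disappears from five particles on. The results need no ergodicity and apply to energy windows that are only slightly wider than $\hbar$. We also give a version for individual eigenfunctions.

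## 1. Introduction

According to Berry and Voros, an eigenfunction is supported semiclassically by its energy shell [1,2]. Its intensities in the eigenbasis of a second Hamiltonian should therefore follow the volume of the intersection of two shells. This volume is the classical eigenfunction (CEF). It has been compared with numerical eigenfunctions for spins and oscillators [3–7]. Benet et al. [4] interpreted it as a generalized Weyl formula, and identified the central peak as the main difficulty for the correspondence.

Hernández-Saldaña [6] evaluated the CEF for one quartic oscillator in the harmonic basis and found a divergence at equal energies. From numerical work he suggested that the peak remains a divergence for four and more particles. The nature of that peak, its quantum counterpart and the role of ergodicity were left open.

Several later works are close to this problem. Semiclassical transition probabilities between energy shells were derived for one degree of freedom in [8]. Ozorio de Almeida [9] gave formal expansions in any dimension, with Airy approximations at fold caustics. In one dimension, Assal, Fujiié and Higuchi [10] proved that a contact of order $k$ between two trajectories produces amplitudes of order $\hbar^{1/(k+1)}$, and obtained generalized Airy functions. Dimension-dependent singularities of the ordinary level density are classified in [11]. Equidistribution of the quantum flux through a hypersurface is proved in [12].

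Our main result, Theorem 2, gives the quantum intensities uniformly through the peak in every dimension. To our knowledge this was not available for $d\ge2$, where the shells are tangent along a whole sphere of momenta. Theorem 1 treats the energies away from the peak by standard methods. Theorem 3 shows which part of the correspondence needs ergodicity.

## 2. Methodology

Let $z=(q,p)\in\mathbb R^{2d}$ and
$$H=\tfrac12|p|^2+V(q),\qquad H_0=\tfrac12|p|^2+V_0(q),\qquad W=V-V_0 .$$
The same letters denote the operators, with $p=-i\hbar\nabla$. For particles on a line, $d$ is the number of particles. Each potential is smooth and, for some $\nu>0$, is bounded below by $c|q|^\nu-C$ and has all its derivatives $O(1+|q|^\nu)$. We do not assume that $W$ is small.

Write $\lambda=E-E_0$, and let $S$ be the unit sphere of $\mathbb R^d$, with area $|S|$ (equal to 2 if $d=1$). The CEF, before normalization, is
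$$g(E,E_0)=\int\delta(E-H)\,\delta(E_0-H_0)\,dz=|S|\int_{V_0<E_0}\delta(\lambda-W)\,[2(E_0-V_0)]^{\frac{d-2}2}\,dq. \tag{1}$$

Let $H\psi_j=E_j\psi_j$ and $H_0\phi_m=E^0_m\phi_m$, with orthonormal eigenbases. The quantum counterpart of $g$ is the measure
$$\mu=(2\pi\hbar)^d\sum_{j,m}|\langle\phi_m,\psi_j\rangle|^2\,\delta_{(E_j,E^0_m)} .$$
It does not depend on the bases chosen in degenerate eigenspaces. Dividing $g$ by $(2\pi\hbar)^d$ and by the two level densities gives the normalized CEF of [5,6].

We smooth $\mu$ on the scale $\hbar$. Take an even function $f\ge0$ with $f(0)>0$ and $\int f=1$, whose Fourier transform $\hat f$ is smooth and supported in $(-T,T)$. With $f_\hbar(e)=\hbar^{-1}f(e/\hbar)$, put
$$Q(E,E_0)=\mu*(f_\hbar\otimes f_\hbar)=(2\pi\hbar)^d\operatorname{Tr}\big[f_\hbar(E-H)f_\hbar(E_0-H_0)\big].$$
Throughout, $T$ is sufficiently small but independent of $\hbar$.

### 2.1 From smooth to sharp windows

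Numerical work uses histograms. The following estimate transfers results on $Q$ to them.

**Lemma 1.** Suppose $Q\le M$ on a fixed open set $\mathcal U$, with $M\ge1$. If $I\times J$ is a rectangle in a fixed compact subset of $\mathcal U$ and $|I|,|J|\ge\hbar$, then
$$\Big|\mu(I\times J)-\int_{I\times J}Q\Big|\le CM\hbar\,(|I|+|J|).$$

*Proof.* Since $f\ge0$ and $f(0)>0$, a square of side $\hbar$ in $\mathcal U$ has mass at most $CM\hbar^2$. For every $N$,
$$|1_I-1_I*f_\hbar|\le C_N(1+\operatorname{dist}(\cdot,\partial I)/\hbar)^{-N}.$$
Summing over squares gives
$$\int|1_I-1_I*f_\hbar|\otimes F\,d\mu\le CM\hbar\int F \tag{2}$$
for $F=1_J$, $F=1_J*f_\hbar$, or $F=f_\hbar(e-\cdot)$ with $e\in J$. The exterior of $\mathcal U$ contributes only $O(\hbar^\infty)$, because the marginals of $\mu$ are rescaled level-counting measures and grow polynomially. The same bound holds with the two variables exchanged. Now use $\int_{I\times J}Q=\int(1_I*f_\hbar)\otimes(1_J*f_\hbar)\,d\mu$. ∎

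### 2.2 A working formula

Let $\chi\in C_c^\infty(\mathbb R)$ equal 1 near the energies under study. We use the standard short-time parametrix [13]. For $|t|\le T$, up to $O(\hbar^\infty)$ in Hilbert–Schmidt norm, $e^{-itH/\hbar}\chi(H)$ has the kernel
$$(2\pi\hbar)^{-d}\int e^{i(\varphi(t,q,p)-y\cdot p)/\hbar}\,a(t,q,p)\,dp .$$
Here $\partial_t\varphi+\frac12|\nabla_q\varphi|^2+V=0$ and $\varphi(0,q,p)=q\cdot p$. The amplitude has compact support in $z$ and an expansion in powers of $\hbar$, with $a(0,z)=\chi(H(z))+O(\hbar)$. Let $\varphi_0,a_0$ be the same objects for $H_0$.

Inserting $\chi(H)$ and $\chi(H_0)$ changes $Q$ by $O(\hbar^\infty)$. The trace is then a Hilbert–Schmidt product of propagators at two times, $t$ and $t-u$. Plancherel's formula in $y$ gives
$$Q=\frac1{(2\pi\hbar)^2}\int e^{i\Theta/\hbar}\,\hat f(t)\hat f(t-u)\,a(t,z)\,\overline{a_0(t-u,z)}\,dz\,dt\,du+O(\hbar^\infty), \tag{3}$$
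$$\Theta=t\,[\lambda-D(t,z)]+u\,[E_0-K(t,u,z)].$$
The smooth functions $D,K$ are defined by $tD=\varphi_0(t)-\varphi(t)$ and $uK=\varphi_0(t-u)-\varphi_0(t)$. They satisfy $D(0,z)=W(q)$ and $K(0,0,z)=H_0(z)$.

Only a neighbourhood of the intersection
$$Y=\{H=E,\ H_0=E_0\}$$
matters in (3). Elsewhere $\Theta$ is nonstationary in $(t,u)$ for small $T$, and the contribution is $O(\hbar^\infty)$.

Subtracting the two Hamilton–Jacobi equations gives
$$\big(\partial_t+\tfrac12\nabla_q(\varphi+\varphi_0)\cdot\nabla_q\big)(tD)=W .$$
The velocity in this transport equation is $p+O(t)$, so
$$D(t,z)=\int_0^1W\big(q-stp+O(t^2)\big)\,ds. \tag{4}$$
A phase given by the integral of $W$ along a trajectory is familiar from the dephasing representation of fidelity [14].

### 2.3 The systems

A point of $Y$ is *ordinary* if $\nabla W\ne0$ there and, when $d\le2$, the differentials $dH,dH_0$ are also independent. A pair $(E,E_0)$ is ordinary if every point of $Y$ is.

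A pair $(E_*,E_*)$ is a *peak of order* $k\ge2$ if:

1. $V(0)=V_0(0)<E_*$;
2. $W=P+O(|q|^{k+1})$, where $P$ is a homogeneous polynomial of degree $k$ with $\nabla P\ne0$ for real $q\neq0$;
3. every point of $Y$ with $q\ne0$ is ordinary.

The main examples have $W=P$ as in condition 2, and $V_0$ homogeneous and positive away from the origin. Then every $E_*>0$ gives a peak. Indeed, $dH_0$ and $dW$ are independent at points of $Y$ with $q\neq0$, $p\ne0$. At points of $Y$ with $p=0$, Euler's identity gives $q\cdot\nabla V_0>0$ and $q\cdot\nabla W=0$, so they are independent there too. If $d\ge3$, every pair with $E\ne E_0$ is ordinary in these examples, including the borders of the classically allowed region.

## 3. Results

We use stationary phase with parameters and van der Corput's lemma [15]. The latter bounds an oscillatory integral with small parameter $h$ by $Ch^{1/m}$ when a fixed directional derivative of order $m\ge2$ of the phase stays away from zero.

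### 3.1 Ordinary energies

**Theorem 1.** Near an ordinary pair, $g$ is continuous and $Q=g+O(\hbar^{1/4})$ uniformly.

*Proof.* By a partition of unity, localize (1) and (3) near a point of $Y$ where, say, $\partial_1W\ne0$. Write $q=(q_1,q_\perp)$.

At $u=0$ the phase has a critical point in $(t,q_1)$, at $t=0$ and $W=\lambda$. Its critical value is zero and its Hessian determinant is $-(\partial_1W)^2$. Apply stationary phase in these two variables and put $u=\hbar\tau$. Up to $O(\hbar^\infty)$ the localized integral becomes
$$\frac1{2\pi}\int e^{i\tau E_0}\,\mathcal I(\tau,\hbar\tau)\,d\tau,\qquad \mathcal I(\tau,u)=\int e^{-i\tau\widetilde K(u,q_\perp,p)}\,\tilde a(u,q_\perp,p)\,dq_\perp dp .$$
At $u=0$, $\widetilde K$ is the restriction of $H_0$ to $W=\lambda$, and $\tilde a$ is the cutoff divided by $|\partial_1W|$, up to $O(\hbar)$.

If $d\ge3$, the Hessian of $\widetilde K$ in $p$ is close to the identity. If $d\le2$, $\widetilde K$ has no critical point on the support. In both cases
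$$|\mathcal I|\le C(1+|\tau|)^{-3/2},\qquad|\partial_u\mathcal I|\le C(1+|\tau|)^{-1/2}.$$
Splitting the integral at $|\tau|=\hbar^{-1/2}$ shows that replacing $\mathcal I(\tau,\hbar\tau)$ by $\mathcal I(\tau,0)$ costs $O(\hbar^{1/4})$. Fourier inversion then gives the localized integral (1), up to $O(\hbar)$. That integral is continuous, by the integrable bound on $\mathcal I$. ∎

### 3.2 The peak

Near a peak of order $k$, define a speed, a length and a scaled energy difference:
$$v=\sqrt{2(E_0-V_0(0))},\qquad \ell=(\hbar v)^{1/(k+1)},\qquad x=\lambda/\ell^k .$$
To each straight line $y+\mathbb R\omega$, with $\omega\in S$ and $y\perp\omega$, attach the amplitude
$$\Psi(x;y,\omega)=\int_{-\infty}^{\infty}\exp\Big(i\int_0^\tau[x-P(y+\tau'\omega)]\,d\tau'\Big)d\tau .$$
This improper integral converges whenever $P(\omega)\ne0$. Put
$$\mathcal P(x)=\frac1{2\pi}\int_S\int_{\omega^\perp}|\Psi(x;y,\omega)|^2\,dy\,d\omega. \tag{5}$$

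**Theorem 2.** In a fixed neighbourhood of a peak of order $k$, the following estimates hold uniformly in $(E,E_0)$, for some $\sigma>0$.

**(a) If $d<k$,** then as $\lambda\to0^\pm$,
$$g=v^{d-2}|\lambda|^{d/k-1}(c_\pm+o(1)),\qquad c_\pm=\frac{|S|}k\int_{S\cap\{\pm P>0\}}|P|^{-d/k}\,d\omega .$$
The function $\mathcal P$ is bounded and continuous, $\mathcal P(0)>0$, and as $\hbar\to0$,
$$Q=v^{d-2}\,\ell^{\,d-k}\,\big(\mathcal P(x)+o(1)\big).$$

**(b) If $d=k$,** put $c_0=\frac{|S|}k\int_S\delta(P)\,d\omega$, which is positive exactly when $P$ changes sign. Then
$$g=c_0v^{d-2}\log\frac1{|\lambda|}+O(1),\qquad Q=c_0v^{d-2}\log\frac1{|\lambda|+\ell^k}+O(1).$$
More precisely, for $\lambda\ne0$ and $\hbar\to0$,
$$Q=g+v^{d-2}\mathcal R(x)+o(1),$$
where $\mathcal R$, given in (11), depends only on $P$.

**(c) If $d>k$,** then $g$ is continuous and $Q=g+O(\hbar^\sigma)$. The contribution to $g$ of a neighbourhood of $q=0$ is of class $C^m$ for every $m<d/k-1$.

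**(d) If $2\le d\le k$** and $|x|\ge1$, then $|Q-g|\le C|\lambda|^{d/k-1}|x|^{-\sigma}$.

The proof has three steps.

**Step 1. Reduction to a neighbourhood of the origin.** By the proof of Theorem 1, the parts of $Q$ and $g$ away from $q=0$ are bounded and differ by $O(\hbar^{1/4})$, and this part of $g$ is continuous. Let $Q^s,g^s$ be the remaining parts. They are cut off by a function $\kappa(q)$ of small support, equal to 1 near 0, and by a cutoff in $|p|$ near $v$.

Write $p=\varrho\omega$. At $t=u=0$, $q=0$, $\varrho=v$, the Hessian of $\Theta$ in $(u,\varrho)$ has determinant $-v^2$. We apply stationary phase in these two variables.

To find the critical value, first omit the term $-tD$. The critical point is then $u=0$, $\varrho=\varrho_0$, where $K(t,0,q,\varrho_0\omega)=E_0$. Thus $\varrho_0=v+O(|q|+|t|)$. By (4), the omitted term and its $\varrho$-derivatives are $O(|t|(|q|+|t|)^k)$. Restoring it gives the critical value
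$$t\lambda-tD(t,q,\varrho_0\omega)+O\big(t^2(|q|+|t|)^{2k}\big).$$
With $\tau=vt$ and $w=(q,\tau)$, we obtain
$$Q^s=\frac1{2\pi\ell^{k+1}}\int e^{i\tau(\lambda-\widetilde W)/\ell^{k+1}}A\,dw\,d\omega+O(\hbar^\infty). \tag{6}$$
The function $\widetilde W$ is smooth and, by (4),
$$\widetilde W=\widetilde P+O(|w|^{k+1}),\qquad\widetilde P(w,\omega)=\int_0^1P(q-s\tau\omega)\,ds .$$
The amplitude $A$ is bounded with all its derivatives. Its support in $w$ is as small as we wish, by the choice of $\kappa$ and $T$. At $\tau=0$,
$$\widetilde W=W(q),\qquad A=\kappa(q)\,[2(E_0-V_0(q))]^{(d-2)/2}+O(\hbar).$$

**Step 2. The estimate at one scale.** By Taylor's formula, $\widetilde W_r(w,\omega)=r^{-k}\widetilde W(rw,\omega)$ is smooth in $r\ge0$, with $\widetilde W_0=\widetilde P$.

**Lemma 2.** Let $A$ range over a $C^\infty$-bounded set of functions supported in $\frac12\le|q|+|\tau|\le6$. There is $r_*>0$ such that, for $0\le r\le r_*$, $0<h\le1$ and $\xi\in\mathbb R$,
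$$\frac1{2\pi h}\int e^{i\tau(\xi-\widetilde W_r)/h}A\,dw\,d\omega=\int\big[A\,\delta(\xi-\widetilde W_r)\big]_{\tau=0}\,dq\,d\omega+O\Big(\frac{h^\sigma}{1+\xi^2}\Big).$$
Here $\sigma>0$ if $d\ge2$, and $\sigma=0$ if $d=1$.

*Proof.* For large $|\xi|$ the first term on the right vanishes, and integration by parts in $\tau$ gives the bound. By compactness, it remains to treat $\xi$ near a fixed value and $A$ supported near a fixed point.

If the point has $\tau=0$, then $q\neq0$ and $\nabla_q\widetilde W_r\ne0$ near it. Use $\widetilde W_r$ as a coordinate. Stationary phase in this coordinate and $\tau$ gives the claim with error $O(h)$.

If the point has $\tau\ne0$, use $q$ and $q'=q-\tau\omega$ as coordinates. At $r=0$ the phase is, up to sign, the integral along the segment
$$\Phi(q,q')=\int_{[q',q]}(\xi-P)\,d(\text{length}).$$
Noncritical points of $\Phi$ contribute $O(h^\infty)$, also for small $r$. Consider a critical point. Moving each endpoint along the segment, and then translating the segment, gives
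$$P(q)=P(q')=\xi,\qquad\int_0^1\nabla P\big(sq+(1-s)q'\big)\,ds=0. \tag{7}$$
Neither endpoint is zero. For instance, $q'=0$ would turn the last condition into $\nabla P(q)=0$.

The derivatives of $\Phi$ under the two endpoint motions are $\xi-P(q)$ and $P(q')-\xi$. Their differentials are independent, so the Hessian of $\Phi$ has rank at least two. Choose two linear coordinates in which it is nondegenerate, and apply stationary phase in them. This produces a factor $h$ and a reduced phase in $2d-2$ variables, with error $O(h^2)$. The case $d=1$ is proved.

For $d\ge2$ we claim that the reduced phase, which is analytic at $r=0$, is not constant. Otherwise $\Phi$ would be constant on a $(2d-2)$-dimensional manifold of critical points. By (7) this manifold lies in $Z\times Z$, where $Z$ is the smooth hypersurface $\{q\neq0:P(q)=\xi\}$. The dimensions agree, so it contains a product $Z_1\times Z_2$ of open pieces of $Z$. There are two cases.

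- Suppose $\xi\ne0$. At a critical point, Euler's identity for dilations gives $\Phi=\frac k{k+1}\xi\,|q-q'|$. Hence $|q-q'|$ is constant on $Z_1\times Z_2$. Differentiating in $q$ shows that $q-q'$ is normal to $Z_1$ at $q$. For fixed $q$ this leaves at most two points $q'$, whereas $\dim Z_2\ge1$.
- Suppose $\xi=0$. Then $Z$ is a cone, so the last identity in (7) holds at $(t_1q,t_2q')$ for all $t_1,t_2$ near 1. It is polynomial in $t_1,t_2$, so it also holds at $(t_1,t_2)=(1,0)$. This gives $\nabla P(q)=0$.

Both cases are impossible, which proves the claim. Some directional derivative of the reduced phase, of order $m\ge2$, is therefore nonzero at the point. It stays nonzero under small changes of the point, of $\xi$ and of $r$. Van der Corput's lemma gives the additional factor $h^{1/m}$. ∎

**Step 3. Summation over scales.** Choose the support of $A$ in (6) inside $|q|+|\tau|<r_*/2$. Take a smooth function $\theta$ equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Set
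$$\zeta_r=\theta(|q|/r)\,\theta(|q-\tau\omega|/r),\qquad r_n=2^n\ell .$$
Split (6) as $\sum_{n\ge0}Q_n$, by inserting $\zeta_{r_0}$ for $n=0$ and $\zeta_{r_n}-\zeta_{r_{n-1}}$ for $n\ge1$. Split $g^s=\sum_{n\in\mathbb Z}g_n$ by inserting the values of $\zeta_{r_n}-\zeta_{r_{n-1}}$ at $\tau=0$. Terms with $r_n>r_*$ vanish.

Rescaling $q$ gives
$$g_n=r_n^{d-k}\,G(\lambda/r_n^k,r_n). \tag{8}$$
Here $G(\xi,r)$ is smooth in $(\xi,r,E_0)$, vanishes for $|\xi|\ge C$, and satisfies
$$G(\xi,0)=v^{d-2}|S|\int\big[\theta(|q|)^2-\theta(2|q|)^2\big]\,\delta(\xi-P(q))\,dq .$$
Rescaling $w$ by $r_n$ turns $Q_n$ into $r_n^{d-k}$ times the integral of Lemma 2, with $h=2^{-n(k+1)}$. For $Q_0$ we rescale by $\ell$ and, if $|x|$ is large, integrate by parts in $\tau$. Hence, taking $\sigma<1$,
$$|Q_0|\le\frac{C\ell^{d-k}}{1+x^2},\qquad |Q_n-g_n|\le\frac{C\,r_n^{d-k}\,2^{-n\sigma}}{1+(x/2^{nk})^2}\quad(n\ge1). \tag{9}$$

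Define model terms $Q_n^P(x)$ and $g_n^P(x)$ by replacing $\widetilde W,A,\ell,\lambda$ with $\widetilde P,1,1,x$. They obey the same estimates, with $r_n=2^n$. The rescaled phases and amplitudes converge on compact sets. So, uniformly in $x$,
$$\ell^{k-d}Q_n-v^{d-2}Q^P_n(x)\to0\ \ \text{for fixed }n,\qquad \ell^{k-d}g_n-v^{d-2}g_n^P(x)=O(2^{n(d-k)}r_n). \tag{10}$$

*Case $d<k$.* Replacing $G(\xi,r)$ by $G(\xi,0)$ in (8) and summing gives
$$v^{d-2}|S|\int\delta(\lambda-P)\,dq=v^{d-2}c_\pm|\lambda|^{d/k-1}.$$
The error is $O(1)+O(\sum r_n^{d-k+1})$, where the sum runs over $c|\lambda|^{1/k}\le r_n\le r_*$. This is $o(|\lambda|^{d/k-1})$, which proves the classical statement.

By (8) and (9), $|\ell^{k-d}Q_n|\le C2^{n(d-k)}$. Dominated convergence and (10) give the quantum statement with the profile $\sum_{n\ge0}Q_n^P$. This series converges uniformly, so its sum is bounded and continuous.

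To identify it, let $\Psi_R$ be $\Psi$ with the factor $\theta(|y+\tau\omega|/R)$ inserted. Parametrizing $q$ and $q-\tau\omega$ along their common line shows that
$$\sum_{n=0}^NQ_n^P=\frac1{2\pi}\|\Psi_{2^N}\|^2_{L^2(dy\,d\omega)} .$$
The same computation and Lemma 2 give $\|\Psi_{2^n}-\Psi_{2^{n-1}}\|^2\le C2^{n(d-k)}$. Thus $\Psi_{2^N}$ converges in $L^2$. Integration by parts shows that it converges pointwise to $\Psi$ where $P(\omega)\ne0$, and that $\Psi$ is continuous there. This proves (5). Finally,
$$\Psi(0;0,\omega)=\int e^{-iP(\omega)\tau^{k+1}/(k+1)}\,d\tau\ne0,$$
so $\mathcal P(0)>0$.

*Case $d=k$.* Polar coordinates give $G(0,0)=v^{d-2}c_0\,k\log2$, and $G(\xi,r)=G(0,0)+O(|\xi|+r)$. Each scale with $|\lambda|\le r_n^k\le r_*^k$ therefore contributes $G(0,0)$, with errors of bounded sum. Counting these scales gives the logarithm for $g$. By (9), $Q=\sum_{n\ge1}g_n+O(1)$. Counting only the scales with $n\ge1$ gives the logarithm for $Q$.

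For $\lambda\neq0$ we have
$$Q-g=Q_0-\sum_{n\le0}g_n+\sum_{n\ge1}(Q_n-g_n)+O(\hbar^{1/4}).$$
By (10), replacing the first sum with its model costs $O(\ell)$. By (9), the last sum is dominated by $\sum2^{-n\sigma}$. The refined statement follows, with
$$\mathcal R(x)=\lim_{N\to\infty}\Big[\frac1{2\pi}\|\Psi_{2^N}\|^2-|S|\int\theta(|q|/2^N)^2\,\delta(x-P(q))\,dq\Big]. \tag{11}$$
This limit does not depend on $\theta$, because $Q-g$ does not.

*Case $d>k$.* For the classical statement we may take $r_n=2^n$. The derivatives of order $m$ of $g_n$ are $O(r_n^{d-k-km})$, and these are summable when $m<d/k-1$. For the quantum statement, (8) and (9) give
$$|Q^s-g^s|\le C\ell^{d-k}+C\ell^\sigma\sum_{r_n\le r_*}r_n^{d-k-\sigma}=O(\ell^\sigma).$$

*Part (d).* For $|x|\ge1$, only boundedly many $g_n$ with $n\le0$ are nonzero, and none is when $|x|$ is large. Summing (9) gives $C\ell^{d-k}|x|^{-(k-d+\sigma)/k}=C|\lambda|^{d/k-1}|x|^{-\sigma/k}$. After decreasing $\sigma$, this also absorbs the error $O(\hbar^{1/4})$. Theorem 2 is proved. ∎

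Lemma 1 now gives the corresponding statements for histograms. At ordinary pairs, and at peaks with $d>k$,
$$\frac{\mu(I\times J)}{|I||J|}\to g$$
for all shrinking windows with $|I|,|J|\gg\hbar$. At peaks with $d\le k$, windows with $\hbar\ll|I|,|J|\ll\ell^k$ reproduce the leading quantum terms of (a) and (b), for bounded $x$.

### 3.3 Quartic oscillators

For $k=4$ the quantum scale of the peak is $(\hbar v)^{4/5}$, and Theorem 2 reads as follows.

| Particles | Classical peak | Order of $Q$ at $E=E_0$ |
|---|---|---|
| 1 | $\lvert\lambda\rvert^{-3/4}$ | $\hbar^{-3/5}$ |
| 2 | $\lvert\lambda\rvert^{-1/2}$ | $\hbar^{-2/5}$ |
| 3 | $\lvert\lambda\rvert^{-1/4}$ | $\hbar^{-1/5}$ |
| 4, $P$ changing sign | $\log(1/\lvert\lambda\rvert)$ | $\log(1/\hbar)$ |
| 4, $P$ definite | bounded | bounded |
| 5 or more | continuous | bounded |

**The harmonic basis.** Take $V_0=\beta|q|^2$ and $P=\alpha\sum q_i^4$, with $\alpha,\beta>0$. The theorem applies for every $d$, despite the degeneracies of $H_0$. For $d=1$, in the allowed region, (1) gives
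$$g=\alpha^{-1}(\lambda/\alpha)^{-3/4}\Big[2\big(E_0-\beta\sqrt{\lambda/\alpha}\big)\Big]^{-1/2}.$$
This is the result of [6], except that the last exponent is printed there as $-1$. The profile replacing the divergence is
$$\mathcal P(x)=\frac1\pi\Big|\int e^{i(x\tau-\alpha\tau^5/5)}\,d\tau\Big|^2,$$
a generalized Airy function of the kind found in [10].

**Coupled oscillators.** Take $V_0=\alpha\sum q_i^4$, with $\alpha$ large enough for $V$ to confine, and
$$P=\beta P_1+\gamma P_2,\qquad P_1=\sum_{i<j}q_i^2q_j^2,\qquad P_2=\sum_{i<j}(q_i^3q_j+q_iq_j^3).$$
Let $d\ge2$ and $\gamma\ne0$. On the coordinate axes, away from the origin, $P=0$ and $\nabla P\neq0$, so $P$ changes sign. Off the axes $P_1>0$. There $\nabla P=0$ implies $P=0$, and then $-\beta/\gamma$ is a critical value of $P_2/P_1$. A rational function has finitely many critical values. Hence, *for each $d$, Theorem 2 applies for all but finitely many ratios $\beta/\gamma$.*

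The four-particle system of [6] has $\alpha=10$, $\beta=-2.1$, $\gamma=-2.2$. It is confining, since $|P|\le9.75\sum q_i^4$. We check that it is not exceptional. Put $s_m=\sum q_i^m$. At a critical point of $P$, every $q_i$ is a root of
$$\pi(y)=65y^3-33s_1y^2-21s_2y-11s_3 .$$
Summing over $i$ gives $7s_3=18s_1s_2$. Suppose $q\ne0$.

If $s_1=0$, each nonzero $q_i^2$ equals $21s_2/65$. This is impossible because 21 does not divide 65. If $s_1\neq0$, there are three possible patterns.

- The $q_i$ take three distinct values. The formula for the sum of the roots forces the repeated value to be $y=32s_1/65$. But then $\pi(y)/s_1<0$.
- Up to order, $q=(y,y,y',y')$. Then $7(y^2-yy'+y'^2)=36(y^2+y'^2)$, which forces $q=0$.
- Up to order, $q=(y,y,y,y')$. The value $y=0$ violates $7s_3=18s_1s_2$, so we scale to $y=1$. That relation and $\pi(1)=0$ become $11y'^3+54y'^2+54y'+141=0$ and $11y'^3+21y'^2+33y'+130=0$. Their difference, $33y'^2+21y'+11$, has no real zero.

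So the classical peak of this system is exactly logarithmic, and its quantum height is
$$Q(E,E)=\tfrac85\,c_0E\,\log(1/\hbar)+O(1),\qquad c_0>0 .$$

### 3.4 Individual eigenfunctions

Let $(E,E_0)$ be an ordinary pair, or a peak with $d>k$. Assume that $E$ is a regular value of $V$ and that $\Omega=\int\delta(E-H)\,dz>0$. Take windows $I,J$ centred at $E,E_0$, with $\hbar\ll|I|,|J|\ll1$. A bar denotes the mean over the states with $E_j\in I$.

We compare a fine and a coarse histogram of one eigenfunction:
$$w_j=\frac1{|J|}\sum_{E^0_m\in J}|\langle\phi_m,\psi_j\rangle|^2,\qquad w_j^\eta=\langle\psi_j,F_\eta(E_0-H_0)\psi_j\rangle .$$
Here $F_\eta=\eta^{-1}F(\cdot/\eta)$, with $0\le F\in C_c^\infty$ and $\int F=1$. The width $\eta$ is independent of $\hbar$.

**Theorem 3.** With no assumption on the dynamics,
$$\lim_{\eta\to0}\limsup_{\hbar\to0}\overline{|w_j-w_j^\eta|}=0 .$$
If the flow of $H$ is ergodic at energy $E$, then $\overline{|w_j-g(E,E_0)/\Omega|}\to0$.

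*Proof.* We use the local Weyl law and quantum ergodicity for such windows [13,16]. The number of states is asymptotic to $(2\pi\hbar)^{-d}\Omega|I|$. For $a\in C_c^\infty$, the mean of $\langle\psi_j,\mathrm{Op}(a)\psi_j\rangle$ tends to $\Omega^{-1}\int a\,\delta(E-H)\,dz$. In the ergodic case, the mean absolute deviation from this value tends to zero.

Fix $\varepsilon>0$. By (1), the set $p\cdot\nabla W=0$ has zero measure in $Y$. Choose $b\in C_c^\infty$, with $0\le b\le1$ and support outside this set, such that
$$g_b(e)=\int(2b-b^2)\,\delta(E-H)\,\delta(e-H_0)\,dz>g(E,e)-\varepsilon$$
at $e=E_0$. By continuity this holds on a fixed interval around $E_0$. We choose $T$ after $b$.

With $B$ the Weyl quantization of $b$, split
$$N_j(e)=\langle\psi_j,f_\hbar(e-H_0)\psi_j\rangle=L_j(e)+R_j(e),$$
$$R_j(e)=\langle(1-B)\psi_j,\,f_\hbar(e-H_0)(1-B)\psi_j\rangle\ge0 .$$
For an operator $X$, write $X(s)=e^{-isH_0/\hbar}Xe^{isH_0/\hbar}$. With $B_s=B+B(s)-BB(s)$,
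$$L_j(e)=\frac1{2\pi}\int\hat f(\hbar\tau)\,e^{i\tau e}\,\langle\psi_j,B_{\hbar\tau}e^{-i\tau H_0}\psi_j\rangle\,d\tau. \tag{12}$$

We bound the matrix element by a commutator argument, related to the flux identities of [12]. Let $\widetilde H$ be a smooth, compactly supported function of $H$ whose symbol equals $H$ near $\operatorname{supp}b$. By Egorov's theorem, $\widetilde H-\widetilde H(s)=s\Gamma_s$, where $\Gamma_s$ has principal symbol $\pm p\cdot\nabla W+O(s)$ there. So $\Gamma_s$ is elliptic near $\operatorname{supp}b$ for $|s|\le T$.

Any pseudodifferential operator $X$ microlocalized there can be written $X=X'\Gamma_s+O(\hbar^\infty)$. The expectation of $[\widetilde H,X'e^{-isH_0/\hbar}]$ in the eigenstate $\psi_j$ vanishes. Hence
$$s\,\langle\psi_j,Xe^{-isH_0/\hbar}\psi_j\rangle=-\langle\psi_j,[\widetilde H,X']e^{-isH_0/\hbar}\psi_j\rangle+O(\hbar^\infty).$$
The commutator on the right is $\hbar$ times an operator of the same kind as $X$. Three iterations bound the matrix element in (12) by $C_b(1+|\tau|)^{-3}$. Thus $|L_j'|\le C_b$, uniformly in $j$ and $\hbar$.

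For fixed $\tau$, the operator in (12) has principal symbol $(2b-b^2)e^{-i\tau H_0}$. The local Weyl law and dominated convergence give $\overline{L_j(e)}\to g_b(e)/\Omega$. Theorems 1 and 2(c), together with (2), give $\overline{N_j(e)}\to g(E,e)/\Omega$. Both limits are uniform near $E_0$, so
$$\overline{R_j(e)}\le\varepsilon/\Omega+o(1).$$

By (2), $w_j$ differs from the average of $N_j$ over $J$ by a term of mean absolute value $O(\hbar/|J|)$. Also,
$$w_j^\eta=\int F_\eta(E_0-e)N_j(e)\,de+O_\eta(\hbar).$$
The Lipschitz bound on $L_j$ and the mean bound on $R_j\ge0$ now yield, for small $\eta$,
$$\limsup_{\hbar\to0}\overline{|w_j-w_j^\eta|}\le C_b'\,\eta+2\varepsilon/\Omega .$$
Letting $\eta\to0$ and then $\varepsilon\to0$ proves the first claim.

In the ergodic case, $w_j^\eta$ converges in mean to $\Omega^{-1}\int F_\eta(E_0-e)\,g(E,e)\,de$. Continuity of $g$ gives the second claim. ∎

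## 4. Discussion

The length $\ell$ has a direct meaning. A particle crossing a region of size $\ell$ around the origin acquires, under the two Hamiltonians, phases that differ by about $\ell^{k+1}/\hbar v=1$. Inside this region the CEF must be replaced by the interference integral (5). The region of size $r$ contributes at most of order $r^{d-k}$, which explains the threshold $d=k$. For scalable quartic systems with $\hbar=1$ and $E\to\infty$, the effective Planck constant is $E^{-3/4}$, so the width of the peak grows as $E^{2/5}$.

The persistence of the divergence suggested in [6] thus holds for the four-particle system studied there, but fails for generic couplings of five or more particles. For those couplings the CEF gains one derivative at the peak for every four additional particles. The divergence at turning points is special to one dimension, since (1) is finite for $d\ge2$ whenever $\lambda$ is a regular value of $W$.

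The condition $|J|\gg\hbar$ cannot be dropped in general. In the harmonic basis the levels are spaced by a multiple of $\hbar$, and a narrower window can be empty. Since $Q$ is symmetric in the two Hamiltonians, the results also describe the local density of states.

Some questions remain open. We have not treated degenerate forms such as $P=q_1^2q_2^2$, separate symmetry sectors, or the quantum smoothing of turning-point caustics for $d\le2$. For $d\le k$ the peak is determined only after averaging over a window of eigenstates. Ergodicity has not been proved for the coupled quartic oscillators, so only the first part of Theorem 3 applies to them unconditionally.

## 5. Conclusions

We have obtained the classical and quantum peak of eigenfunctions in the energy representation for any number of degrees of freedom, at a nondegenerate zero of any order of the perturbation. The classical peak is a power law below the critical dimension, at most logarithmic at it, and continuous above it. In the first two cases the quantum intensities round it off on the scale $\hbar^{k/(k+1)}$, with a profile fixed by the leading Taylor term of the perturbation. These statements hold for integrable, mixed and chaotic systems alike. Ergodicity is used only to show that almost every individual eigenfunction follows the same classical curve.
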